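\documentclass[10pt,aps,pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Griffiths phase of the Susceptible Infected Susceptible model on
weighted Barab\'asi-Albert trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that the Susceptible-Infected-Susceptible (SIS) model on
Barab\'asi-Albert trees with infection rates $\lambda(k_ik_j)^{-\nu}$ has a
Griffiths phase in the thermodynamic limit. For $\nu=3/2$, the value
simulated by \'Odor, the density is bounded from above and from below by
decaying powers of time whenever $8\lambda_{1d}<\lambda\le16$. Here
$\lambda_{1d}\le1.942$ is the critical rate of the one-dimensional contact
process. Earlier numerical work had suggested a stretched exponential decay
and a smeared transition. A similar interval exists for every $\nu\ge3/2$,
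and an active phase sets in at a finite, larger rate. For large $\nu$ the
decay exponent is shown to depend on $\lambda$. Thus topological disorder can
produce a Griffiths phase on a connected, scale-free network of infinite
dimension.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Epidemic models provide the simplest examples of nonequilibrium transitions
into an absorbing state \cite{Harris,Marro,Liggett}. In the
Susceptible-Infected-Susceptible (SIS) model an infected node recovers at
rate $1$ and infects its neighbors at a rate proportional to $\lambda$.
On a lattice the density $\rho(t)$ of infected nodes decays exponentially
below a threshold $\lambda_c$ and tends to a positive limit above it.

Quenched disorder changes the inactive phase. Locally supercritical regions
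are exponentially rare in their size, but their lifetimes are exponentially
long. The result can be an algebraic decay over a whole interval of
$\lambda$, called a Griffiths phase (GP) \cite{Griffiths,Noest,Vojta}.
If rare regions can order by themselves, the density saturates instead and
the transition is said to be smeared.

Mu\~noz et al.\ \cite{Munoz} found GPs on networks of finite topological
dimension and conjectured that they are typically absent when the dimension
is infinite. Barab\'asi-Albert (BA) trees \cite{BA} are a natural test,
since their diameter grows only logarithmically with the size $N$
\cite{Pittel}. With weights that suppress the hubs \cite{Karsai},
simulations of the contact process on these trees showed power laws, which
turned into plateaus as $N$ increased \cite{OPS}. \'Odor \cite{Odor} then
studied the SIS model by simulations and by quenched mean-field (QMF) theory
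\cite{Goltsev}. For multiplicative weights he saw a narrow GP-like region.
He judged a stretched exponential decay to be more likely, and inferred a
smeared transition with $\lambda_c=0$. On random power-law networks the
Griffiths effects were also found to disappear as $N\to\infty$ \cite{CFO}.
There are heuristic arguments and numerical evidence for slow decay on other
scale-free and modular networks \cite{LSN,COF}.

Less is known rigorously. Without weights, the threshold vanishes on BA
networks \cite{BBCS}. With multiplicative weights of exponent $\nu\ge1/2$,
Bartha, Komj\'athy and Valesin \cite{BKV} proved exponentially fast
extinction for $\lambda<1$ on any graph. Durrett \cite{Durrett24} proved
power-law lower bounds on survival times for diluted graphs that have broken
up into small clusters. A BA tree is connected, so one must also show that
its rare regions fail to keep each other alive.

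Here I show that the model with multiplicative weights has a true GP, also
at the value $\nu=3/2$ used in \cite{Odor}. To my knowledge this is the first
proof of a GP on a connected scale-free network. The main step is a recursive
bound on lifetimes. It keeps the density decaying at rates where long chains
of nodes of degree two are already supercritical.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Network models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The network is the one called WBAT-I in \cite{OPS,Odor}. Each new node
attaches to one older node, its parent, chosen with probability proportional
to the degree. Infection crosses the link $ij$ at rate
\begin{equation}
w_{ij}=\lambda\,(k_ik_j)^{-\nu},
\end{equation}
where $k_i$ is the degree. The overall scale of the weights is absorbed in
$\lambda$, and $\nu\ge3/2$ throughout. Let $\rho_N(t)$ be the mean density
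starting from full infection, averaged over the networks.

I use the graphical representation \cite{Liggett}. The time axis of each node
carries Poisson recovery \emph{marks} of rate $1$, and each directed link
carries Poisson \emph{arrows} of rate $w_{ij}$. A \emph{path} moves forward
in time along axes and arrows without crossing a mark. A node is infected
when a path reaches it from the initial infection. Deleting arrows can only
reduce the infection, and time reversal preserves the law of the paths
(duality).

To describe the limit $N\to\infty$, let the tree grow in continuous time,
with a node of degree $k$ acquiring children at rate $k$. Label a node of age
$a$ by $u=1-e^{-a}$. The subtree $T$ formed by this node and its descendants
then has a simple law. Its root has degree $k$ with probability
$(1-u)u^{k-1}$, and the $k-1$ children carry independent subtrees whose
labels are uniform on $(0,u)$. Degrees and rates in a subtree are always
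those of the whole network. I write $\av{\cdot}_u$ for the average over this
law, and
\[
\av{\cdot}=\int_0^1 2(1-u)\av{\cdot}_u\,du .
\]
The size $|T|$ increases at rate $2|T|-1$. It is therefore dominated by a
geometric variable of mean $(1-u)^{-2}$, and
\begin{equation}\label{size}
\av{|T|^q}_u\le C_q(1-u)^{-2q}\qquad(q>0).
\end{equation}

By Theorems 1 and 2 of \cite{RTV}, the network seen from a uniformly chosen
node $o$ converges to an infinite tree. In it, $o=o_0$ has ancestors
$o_1,o_2,\dots$, with finite subtrees $T_{o_n}$, and for every $f\ge0$
\begin{equation}\label{mt}
\sum_{n\ge0}{\rm E}f(T_{o_n},o)=\Big\langle\sum_{v\in T}f(T,v)\Big\rangle .
\end{equation}
A finite initial seed does not affect the limit, because the network then
consists of finitely many independently growing trees attached to the seed.
Equation (\ref{mt}) size-biases the rule above along the line of ancestors.
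Given $u_{n-1}$, the label $u_n$ of $o_n$ is uniform on $(u_{n-1},1)$. Its
degree $k_n$ equals $k$ with probability $(k-1)(1-u_n)^2u_n^{k-2}$, and its
other $k-2$ children are distributed as before.

The total infection rate of a node is at most $\lambda$. Hence the
probability of a path with $n$ jumps from a given node within time $t$ is at
most $(\lambda t)^n/n!$. It follows that $\rho(t)=\lim_N\rho_N(t)$ exists and
is the probability that $o$ is infected at time $t$ in the limit tree. By
duality it is also the probability that an infection started at $o$ lasts
until $t$. In particular it is nonincreasing in $t$. Put
$\lambda_c=\sup\{\lambda:\rho(\infty)=0\}$.

Let $\lambda_{1d}$ be the critical rate per link of the contact process on
the line. Liggett \cite{Liggett95} proved that $\lambda_{1d}\le1.942$. Its
numerical value is about $1.649$ \cite{Marro}.

\begin{theorem}
Let $\nu\ge3/2$.
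\begin{enumerate}
\item[(a)] If $\lambda\le2\cdot4^\nu$, then for every $\theta\in(0,1/2)$
there is a constant $C$ with $\rho(t)\le Ct^{-\theta}$.
\item[(b)] If $\lambda>\lambda_{1d}4^\nu$, then there is a finite $\alpha$
with $\rho(t)\ge\frac12t^{-\alpha}$ for all large $t$.
\item[(c)] If $\lambda$ is large enough, then $\rho(\infty)>0$.
\item[(d)] There is a constant $b>4$, independent of $\nu$, such that the
bound in (a) holds up to $\lambda=2b^\nu$ for every
$\theta\in(0,3/(4\nu))$. At $\lambda=2b^\nu$ the exponent in (b) can be
chosen so that $\alpha\to0$ as $\nu\to\infty$.
\end{enumerate}
\end{theorem}

For $\nu=3/2$ this gives $16<\lambda_c<\infty$ and a GP containing the
interval $15.54\le\lambda\le16$. With the numerical value of $\lambda_{1d}$,
the interval extends down to about $13.2$. Parts (a) and (d) show that for
large $\nu$ no single exponent describes the whole phase.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
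\section{Spectral analysis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It is useful to see first why QMF theory misses this phase. Let
$B_{ij}=(k_ik_j)^{-\nu}$ on the links, and let $\Lambda_1$ be the largest
eigenvalue of $B$. For any vector $f$,
\begin{equation}
\sum_{i,j}B_{ij}f_if_j\le
\sum_{\rm links}\Big(\frac{f_i^2}{k_i}+\frac{f_j^2}{k_j}\Big)=\sum_if_i^2 ,
\end{equation}
so $\Lambda_1\le1$ for every $N$. The linearized rate equation bounds the
true infection probabilities from above, which gives
$\rho(t)\le e^{-(1-\lambda)t}$. The QMF threshold $1/\Lambda_1$ thus cannot
vanish, and for $\lambda<1$ the decay is exponential, as in \cite{BKV}.

On the other hand, consider a leaf whose parent has degree two. A positive
fraction of the nodes belong to such pairs, which are joined at rate
$w=\lambda2^{-\nu}$. For $w>1$ the QMF equations of the isolated pair have
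the steady state $1-1/w$, and the other links can only increase it. For
$\nu=3/2$, QMF theory therefore predicts a positive stationary density for
all $\lambda>2^{3/2}\simeq2.83$. Part (a) of the theorem shows that the true
density still vanishes at $\lambda=16$. To reach that range one has to use
the fact that finite clusters die.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{SIS model lifetimes on weighted trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a finite subtree $T$ with root $r$, and consider only paths inside $T$.
Let $G$ be the first time $t>0$ such that $r$ has a mark at $t$ and no path
from $\{r\}\times[0,t)$ visits $r$ after $t$. Let $\mathcal K$ be the set of
space-time points reached from $\{r\}\times[0,G)$. Let $V$ be its volume,
that is, the total length of its time intervals. Define
\begin{equation}
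\Gamma(T)={\rm E}G,\qquad\chi(T)={\rm E}V .
\end{equation}
Both are finite, and both equal $1$ for a leaf. Since $G$ is never earlier
than the first mark, ${\rm P}(G>s)\ge e^{-s}$. The cluster of the single
point $(r,0)$ lies in $\mathcal K$, so its mean volume and mean duration are
at most $\chi(T)$.

I decouple the branches of $T$ by treating the root as permanently infected,
an idea due to Bhamidi et al.\ \cite{BNNS}. Stopping the clock at the last
return to the root is related to the method of Nguyen and Sly \cite{NS}, who
discard infections that lead nowhere. The first lemma describes a branch as
seen from its parent.

\begin{lemma}\label{cover}
Let the root of $T$ receive infections, called inputs, at the times of an
independent Poisson process of rate $w$. One can divide time into alternating
idle and busy periods, all independent, with the following properties. Idle
periods are exponential with mean $1/w$. The $n$th busy period has a length
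$G_n$ and a volume $V_n$, jointly distributed as $(G,V)$. Every input lies in
a busy period, and paths starting from it visit the root only during that
period. The paths from the inputs of the first $n$ busy periods cover a
volume of at most $V_1+\dots+V_n$.
\end{lemma}

\emph{Proof.} Start the first busy period at the first input, and let
$G_1$, $V_1$, $\mathcal K_1$ be the objects defined above, with time measured
from that input. One finds $\mathcal K_1$ by exploring the cluster of the
root axis up to its first mark, then up to its second mark, and so on, until
the cluster has no later point on the root axis. This exploration examines
only marks on $\mathcal K_1$ and arrows leaving $\mathcal K_1$. The
unexamined parts of the Poisson processes keep their law. Resample the
examined parts. The result is a new graphical representation, independent of
$\mathcal K_1$. Use it to define the second busy period, which starts at the
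next input after the first period has ended, and continue in the same way.

An original path that meets $\mathcal K_1$ stays in $\mathcal K_1$. A path
that avoids $\mathcal K_1$ is still a path after the resampling. By
induction, an original path from an input of period $n$ lies in
$\mathcal K_1\cup\dots\cup\mathcal K_n$. Each $\mathcal K_m$ meets the root
axis only during period $m$. This proves the remaining claims.
\hfill$\square$

\begin{lemma}\label{rec}
Let the children of $r$ be joined to it at rates $w_i$, and let their
subtrees $T_i$ have the values $\Gamma_i$, $\chi_i$. Put
\begin{equation}\label{Y}
Y_i=\frac{2+w_i}{2+2w_i}\,(1+w_i\Gamma_i).
\end{equation}
Then
\begin{equation}\label{recursion}
\Gamma(T)\le\prod_iY_i,\qquad
\chi(T)\le\Big(1+\sum_i\frac{w_i\chi_i}{1+w_i\Gamma_i}\Big)\prod_iY_i .
\end{equation}
\end{lemma}

\emph{Proof.} Consider an auxiliary stationary system with independent
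components. These are the marks of $r$ and, for each $i$, a stationary
version of the idle and busy periods of $T_i$ and a Poisson process of
\emph{outputs} of rate $w_i$. Let $\zeta_i$ be the remaining busy time of
branch $i$, with $\zeta_i=0$ if it is idle. By renewal theory $\zeta_i$ has
an atom $1/(1+w_i\Gamma_i)$ at zero, and the density
$w_i{\rm P}(G(T_i)>s)/(1+w_i\Gamma_i)$ at $s>0$. Since
${\rm P}(G(T_i)>s)\ge e^{-s}$,
\begin{equation}
{\rm E}\,e^{-(1+w_i)\zeta_i}\ge
\frac{1+w_i/(2+w_i)}{1+w_i\Gamma_i}=\frac1{Y_i}.
\end{equation}
Call a mark of $r$ at time $t$ \emph{clean} if no branch $i$ has an output in
$(t,t+\zeta_i]$ and $r$ has no mark in $(t,t+\max_i\zeta_i]$. Clean marks
occur at the rate
\begin{equation}\label{beta}
\beta={\rm E}\exp\Big(-\max_i\zeta_i-\sum_iw_i\zeta_i\Big)
\ge\prod_i\frac1{Y_i}.
\end{equation}

Condition, in the sense of Palm, on a clean mark at time $0$. Put
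$\sigma=\max_i\zeta_i$, and let $t^+>\sigma$ be the next clean mark. Given
the $\zeta_i$, branch $i$ starts afresh from the idle state at time
$\zeta_i$. Its outputs after $\zeta_i$ are unconditioned, and so are the
marks of $r$ after $\sigma$. I may therefore generate branch $i$ from time
$\zeta_i$ onward by Lemma~\ref{cover}, using new inputs and a new graphical
representation of $T_i$. Read inputs as arrows from $r$ and outputs as arrows
to $r$. After time $\sigma$ this gives an unconditioned graphical
representation of $T$. Let $G$ and $V$ refer to it, with $\sigma$ as the
origin of time.

Suppose that a path from $\{r\}\times[\sigma,t^+)$ visits $r$ after $t^+$.
At time $t^+$ it must be inside some $T_i$, which it entered through an
earlier input. By Lemma~\ref{cover} it leaves $T_i$ through an output of the
same busy period. This is impossible because $t^+$ is clean. Hence
$G\le t^+$. Moreover, $V$ is at most $t^+$ plus the volumes of all busy
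periods begun in $(0,t^+)$.

The Palm mean of a stationary additive quantity between consecutive points
is at most its rate per unit time divided by $\beta$ \cite{BB}. Time itself
has rate $1$. Busy periods of branch $i$ begin at rate $w_i/(1+w_i\Gamma_i)$
and have mean volume $\chi_i$. Together with (\ref{beta}) this gives
(\ref{recursion}). \hfill$\square$

The prefactor in (\ref{Y}) saves up to a factor of two per link compared with
the product form of \cite{BNNS}. Since $\Gamma_i\ge1$, one has
$Y_i\le1+w_i(\Gamma_i-\frac12)$. For a small $\epsilon>0$, to be fixed below,
define recursively
\begin{equation}\label{K}
K(T)=(1+\epsilon)\prod_i\Big[1+w_i\Big(K(T_i)-\frac12\Big)\Big],
\end{equation}
so that $K=1+\epsilon$ for a leaf. Lemma~\ref{rec} and $Y_i\le1+w_i\Gamma_i$
give
\[
\Gamma+\epsilon\chi\le(1+\epsilon)\prod_iY_i
+\epsilon\sum_iw_i\chi_i\prod_{j\ne i}Y_j
\le(1+\epsilon)\prod_i(Y_i+\epsilon w_i\chi_i).
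\]
By induction on the tree,
\begin{equation}\label{chiK}
\Gamma(T)+\epsilon\chi(T)\le K(T).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Density decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The recursion (\ref{K}) is linear in each branch. Its average over the BA
tree therefore reduces to a single integral equation.

\begin{lemma}\label{mom}
There are constants $\epsilon>0$ and $b\in(4,6)$ such that
$\sup_u\av{K^p}_u<\infty$ in each of the following cases:
(i) $\lambda=2\cdot4^\nu$ and $p=1$;
(ii) $\lambda=2b^\nu$ and $p=3/(2\nu)$.
\end{lemma}

\emph{Proof.} Put $K_0=1/2$, and obtain $K_{n+1}$ by using $K_n$ on the right
side of (\ref{K}). Then $K_n$ increases to $K$. With $k$ the degree of the
root, let
\[
H_n(u)=\int_0^u\av{k^{-\nu}(K_n-\tfrac12)}_v\,dv .
\]
The branches are independent, so the contribution of degree $k$ to
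$\av{K_{n+1}}_u$ is
\begin{equation}\label{degk}
(1+\epsilon)(1-u)\big[u+\lambda k^{-\nu}H_n(u)\big]^{k-1}.
\end{equation}
In terms of the variable $z=u-u^2/2$ this implies
\begin{equation}\label{iter}
H_{n+1}\le(1+2\epsilon)\int_0^z\Phi(u,H_n)\,dz,\qquad
\Phi(u,H)=\sum_{k\ge1}k^{-\nu}
\Big[(u+\lambda k^{-\nu}H)^{k-1}-\frac{u^{k-1}}2\Big].
\end{equation}
The function $\Phi$ is a power series in $u$ and $H$ with nonnegative
coefficients.

\begin{table}[ht]
\caption{A supersolution for $\nu=3/2$ and $\lambda=16$. The entry $\bar\Phi$
is an upper bound on $\Phi(u,\bar H)$. The last column is the increment of
$z$ times the mean of two consecutive values of $\bar\Phi$, rounded upward.
In every row it is smaller than the increment of $\bar H$.\label{tab}}
\begin{center}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$u$ & $z$ & $\bar H$ & $\bar\Phi$ & increment of $\bar H$ & trapezoid\\
\hline
0    & 0       & 0      & 0.5   &        &        \\
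0.1  & 0.095   & 0.0545 & 0.643 & 0.0545 & 0.05430\\
0.2  & 0.18    & 0.1178 & 0.843 & 0.0633 & 0.06316\\
0.3  & 0.255   & 0.1922 & 1.137 & 0.0744 & 0.07425\\
0.4  & 0.32    & 0.2809 & 1.590 & 0.0887 & 0.08863\\
0.5  & 0.375   & 0.3892 & 2.345 & 0.1083 & 0.10822\\
0.6  & 0.42    & 0.5260 & 3.720 & 0.1368 & 0.13647\\
0.7  & 0.455   & 0.7075 & 6.630 & 0.1815 & 0.18113\\
0.75 & 0.46875 & 0.8180 & 9.350 & 0.1105 & 0.10987\\
0.8  & 0.48    & 0.9500 & 13.95 & 0.1320 & 0.13107\\
0.85 & 0.48875 & 1.1100 & 22.5  & 0.1600 & 0.15947\\
0.9  & 0.495   & 1.3100 & 40.5  & 0.2000 & 0.19688\\
0.95 & 0.49875 & 1.5400 & 80    & 0.2300 & 0.22594\\
1    & 0.5     & 1.7000 & 160   & 0.1600 & 0.15000\\
\hline
\end{tabular}
\end{center}
\end{table}

Take first $\nu=3/2$ and $\lambda=16$. Let $\bar H$ interpolate the values of
Table~\ref{tab} linearly in $z$. The bounds $\bar\Phi$ are evaluations of the
explicit series in (\ref{iter}). For checking them, note that the terms with
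$k>m$ add up to at most
$2m^{-1/2}u^m\exp[16H/(u\sqrt m)]$, and that $m=100$ suffices in every row.

On each interval of the table, both $\bar H$ and $u=1-\sqrt{1-2z}$ are
nonnegative, increasing, convex functions of $z$. Hence so is
$\Phi(u,\bar H)$. Its integral over the interval is at most the trapezoid
value. Its indefinite integral is convex and so lies below its chord. All
inequalities between the last two columns are strict. Therefore, for small
$\epsilon$,
\begin{equation}\label{super}
(1+2\epsilon)\int_0^z\Phi(u,\bar H)\,dz\le\bar H
\qquad(0\le z\le1/2).
\end{equation}
By continuity at the finitely many nodes of the table, (\ref{super}) also
holds for $\lambda=2b^{3/2}$ with some $b$ slightly above $4$. Since $H_0=0$,
induction gives $H_n\le\bar H\le Cu$. Summing (\ref{degk}) and using
$(k-1)k^{-\nu}\le1$, one finds
\begin{equation}\label{Kbound}
\av K_u\le(1+\epsilon)\exp(\lambda\bar H/u)\le(1+\epsilon)e^{C\lambda}.
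\end{equation}
This proves both cases for $\nu=3/2$.

For general $\nu$ in case (i), the term $k$ of $\Phi$ contains $H^j$, with
$0\le j\le k-1$, and its coefficient depends on $\nu$ only through
$(4^j/k^{j+1})^\nu$. One has $4^j\le k^{j+1}$ for all these $j$ and $k$. Thus
$\Phi$ is nonincreasing in $\nu$, and (\ref{super}) and (\ref{Kbound}) remain
valid.

In case (ii), the factors in (\ref{K}) are $1+y_i(2K(T_i)-1)$, with
$y_i=(b/kk_i)^\nu$. For $x\ge1$ and $p\le1$, concavity gives
\[
[1+y(2x-1)]^p\le1+y^p(2x-1)^p\le1+y^p(2x^p-1).
\]
Since $y_i^p=(b/kk_i)^{3/2}$, induction shows that $K^p$ is at most the value
of $K$ for $\nu=3/2$ and $\lambda=2b^{3/2}$. That value obeys
(\ref{Kbound}). \hfill$\square$

\medskip
\emph{Proof of (a) and of the upper bound in (d).} By monotonicity it is
enough to treat the two values of $\lambda$ in Lemma~\ref{mom}. For a subtree
$T$, let $n_T(t)$ be the mean number of nodes reached at time $t$ by a path
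that starts at time $0$, stays in $T$ and visits the root of $T$. Any path
ending at $o$ has a highest node, which is some $o_n$, and it stays in
$T_{o_n}$. Equation (\ref{mt}) therefore gives
\begin{equation}\label{nT}
\rho(t)\le\av{n_T(t)} .
\end{equation}

Start the process on $T$ from full infection. The root recovers at rate $1$,
so the mean number of its infected intervals equals its mean total infected
time. By duality this is the mean duration of an infection started at the
root, which is at most $\chi(T)$. Each interval begins at a stopping time,
and the cluster of its starting point has mean volume at most $\chi(T)$.
Hence $\int_0^\infty n_T(t)\,dt\le\chi(T)^2$. Also $n_T(t)\le|T|$. As $\rho$
is nonincreasing, averaging (\ref{nT}) over $[0,t]$ yields
\begin{equation}
\rho(t)\le\av{\min(|T|,\chi^2/t)}\le
t^{-\theta}\av{|T|^{1-\theta}\chi^{2\theta}} .
\end{equation}
Let $0<\theta<p/2$ and $q=(1-\theta)/(1-2\theta/p)$. H\"older's inequality,
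Lemma~\ref{mom} and Eqs.~(\ref{size}) and (\ref{chiK}) give
\[
\av{|T|^{1-\theta}\chi^{2\theta}}_u\le
\av{\chi^p}_u^{2\theta/p}\av{|T|^q}_u^{(1-\theta)/q}
\le C(1-u)^{-2+2\theta}.
\]
This is integrable against $2(1-u)\,du$, so $\rho(t)\le Ct^{-\theta}$.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rare regions and the active phase}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A chain of nodes of degree two has rate $w=\lambda4^{-\nu}$ on its links. It
is supercritical under the assumption of (b). One long chain does not give a
power law, because its nodes must be born in order, which makes it
factorially rare. I use many chains of a fixed length $L\ge2$ instead. Let
$R_0$ be a leaf. Let $R_d$ consist of a chain of $L$ nodes, followed by a
junction of degree three that carries two copies of $R_{d-1}$. Then $R_d$ has
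$2^d-1$ chains and fewer than $(L+2)2^d$ nodes.

For a fixed ordered tree $S$, let $\mu_u(S)=\int_0^u\av{1_{T=S}}_v\,dv$. If
the branches of $S$ are $S_i$, then $d\mu_u(S)/dz=\prod_i\mu_u(S_i)$. By
induction $\mu_u(S)=z^{|S|}/\prod_{v\in S}|S_v|$, where $S_v$ is the subtree
at $v$. For $S=R_d$,
\[
\sum_v\ln|S_v|\le(L+1)\sum_{j=1}^d2^{d-j}\ln[(L+2)2^j]=O(2^d).
\]
Hence there is a constant $A$, depending only on $L$, with
\begin{equation}\label{cost}
\mu_{1/2}(R_d)\ge\exp(-A2^d).
\end{equation}
This bounds $\av{1_{T=R_d}}$ from below. It also bounds the probability that
a given child of a node with label $u\ge1/2$ carries the subtree $R_d$.

Let $\tau_d$ be the extinction time on $R_d$ from full infection. I estimate
it by a comparison with oriented percolation. Long segments are used in a
similar way in \cite{MMVY}. List the chains as $I_1,\dots,I_M$ along a
depth-first tour. Consecutive chains then meet at a junction, each chain is
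listed at most three times, and $M\ge2^d-1$. Fix a time step $s\ge1$. For
$1\le i\le M$ and $j\ge0$ with $i+j$ even, call the site $(i,j)$ \emph{open}
if both of the following hold.
\begin{enumerate}
\item A path inside $I_i$ lasts from time $js$ to time $(j+2)s$.
\item For each neighbor $i'=i\pm1$ in the list, a path crosses the line
formed by $I_i$, the junction and $I_{i'}$ during $[(j+1)s,(j+2)s]$, from the
far end of $I_i$ to the far end of $I_{i'}$.
\end{enumerate}

\begin{lemma}\label{trap}
Suppose that each site is closed with probability at most $\delta$. If
$\delta$ is below an absolute constant, then for all large $d$
\begin{equation}\label{life}
{\rm P}\big(\tau_d\le e^{\gamma2^d}\big)\le e^{-\gamma2^d},
\end{equation}
where $\gamma>0$ depends only on $\delta$, and $\gamma\to\infty$ as
$\delta\to0$.
\end{lemma}

\emph{Proof.} Paths on a line cannot exchange their order without meeting.
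So if $(i,j)$ and $(i\pm1,j+1)$ are open, the crossing in condition 2 joins
their two paths from condition 1. An oriented path of open sites through the
rows $0,\dots,J$ thus implies $\tau_d>Js$.

If there is no such path, the standard contour argument \cite{Durrett84}
applies. The upper boundary of the set reached from row $0$ crosses the strip
in $m\ge M-1$ steps. At least half of the steps point to the right. Each of
these borders a closed site, and a site is counted at most twice. Every site
shares marks or arrows with only a bounded number of others. The contour
therefore requires $\kappa m$ independent sites to be closed, where
$\kappa>0$ is an absolute constant. Consequently
\[
{\rm P}(\tau_d\le J)\le(J+2)\sum_{m\ge M-1}(4\delta^\kappa)^m .
\]
Define $\gamma$ by $4\delta^\kappa=e^{-4\gamma}$, and take
$J=\lceil e^{\gamma2^d}\rceil$. \hfill$\square$

\medskip
Let $\tau_{\rm ch}$ be the extinction time of one fully infected chain.
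Restarting from full infection after each interval of length $2s$ shows that
condition 1 fails with probability at most $2s/{\rm E}\tau_{\rm ch}$.

\medskip
\emph{Proof of (b).} For $w>\lambda_{1d}$ there is a constant $c>0$ such
that, for large $L$, ${\rm E}\tau_{\rm ch}\ge e^{cL}$ and an infection
started at one end of the chain reaches the other end within time $L/c$ with
probability at least $c$ (see Sec.~2.2 of \cite{SV}). Passing a junction in
two time units has a positive probability that does not depend on $L$. With
$s=L^2$, condition 2 allows a number of independent attempts proportional to
$L$. Thus $\delta\to0$ as $L\to\infty$, and (\ref{life}) holds for a suitable
fixed $L$.

Different copies of $R_d$ are disjoint, and a copy that is still active
contains at least one infected node. By (\ref{mt}) and (\ref{cost}),
$\rho(t)\ge e^{-A2^d}{\rm P}(\tau_d>t)$. Take the smallest $d$ with
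$e^{\gamma2^d}\ge t$. For large $t$ this gives
\begin{equation}\label{alpha}
\rho(t)\ge\tfrac12t^{-\alpha},\qquad\alpha=2A/\gamma .
\end{equation}
\hfill$\square$

\emph{Proof of the last claim in (d).} At $\lambda=2b^\nu$ the rate along the
chains is $w=2(b/4)^\nu$, and the rate between a chain and a junction is
$w'=2(b/6)^\nu$. The number of infected nodes in a chain dominates a
birth-death process on $\{0,\dots,L\}$ with birth rate $w$ and death rate $n$
in state $n$. Hence
\begin{equation}\label{bd}
{\rm E}\tau_{\rm ch}\ge w^{L-1}/L!\ .
\end{equation}
Fix $L$ with $(b/4)^{L-1}>(6/b)^2$, and take $s=\nu/w'^2$. Then
$s/{\rm E}\tau_{\rm ch}\to0$ as $\nu\to\infty$. A crossing attempt lasting
four time units succeeds with probability at least $cw'^2$, with $c$
depending only on $L$. So condition 2 also holds with probability tending to
one. Thus $\gamma\to\infty$ while $A$ stays fixed, and $\alpha\to0$ in
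(\ref{alpha}). \hfill$\square$

\medskip
\emph{Proof of (c).} The infection will climb from hub to hub, as in
\cite{BBCS}, with rare regions taking the place of stars. Fix $L=2$ and
$s=1$. As $\lambda\to\infty$, condition 1 holds with probability tending to
one by (\ref{bd}), and so does condition 2. Hence $\gamma\to\infty$.

By the law of large numbers $1-u_n=e^{-n+o(n)}$ along the ancestors of $o$.
The law of $k_n$ and the Borel-Cantelli lemma then give
$e^{n/2}\le k_n\le e^{2n}$ for all large $n$, almost surely. Choose $d_n$
with $n/(8A)<2^{d_n}\le n/(4A)$. By (\ref{cost}), each of the $k_n-2$ other
children of $o_n$ carries $R_{d_n}$ with probability at least $e^{-n/4}$,
independently. So almost surely a copy $S_n$ of $R_{d_n}$ is attached to
$o_n$ for all large $n$. Fix such a network.

For $\lambda\ge1$, any infected node of $S_n$ makes $S_{n+1}$ fully infected
within time $n$ with probability at least $e^{-C'n}$, where $C'$ does not
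depend on $\lambda$. To see this, let the infection advance by one link per
unit time. It climbs through $O(\ln n)$ links of rate at least $6^{-\nu}$.
It then crosses three links, through $o_n$ and $o_{n+1}$, whose rates are at
least $e^{-O(n)}$. Finally it descends $S_{n+1}$ one level at a time, with no
marks on the nodes already reached. The number of these nodes grows
geometrically with the depth, so the descent has probability
$\exp[-O(2^{d_{n+1}})]=e^{-O(n)}$.

Take $\lambda$ so large that $\gamma\ge16AC'$. By (\ref{life}), a fully
infected $S_n$ stays active for a time $e^{2C'n}$, except with probability
$e^{-2C'n}$. By the Markov property, the probability that it never makes
$S_{n+1}$ fully infected is at most
\[
e^{-2C'n}+(1-e^{-C'n})^{\lfloor e^{2C'n}/n\rfloor}.
\]
These numbers are summable. An infection started at $o$ fills any given $S_n$
with positive probability. It therefore reaches all later regions with
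positive probability, and $\rho(\infty)>0$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The SIS model on BA trees with multiplicative weights has at least three
regimes in the thermodynamic limit. The decay is exponential at small
$\lambda$ and algebraic on an intermediate interval, and the system is active
at large $\lambda$. Finite topological dimension is thus not necessary for a
GP. The transition is not smeared down to the rate at which supercritical
regions first appear: arbitrarily long-lived regions are present while the
stationary density is still zero. Part (b) also excludes an asymptotic
stretched exponential decay for all $\lambda>\lambda_{1d}4^\nu$, whatever the
inverse participation ratio suggests.

Several questions remain. The exponents in the upper and lower bounds do not
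match, and I have not shown that $\ln\rho(t)/\ln t$ converges. The dependence
of the exponent on $\lambda$ is proved only for large $\nu$. The upper bound
stops short of $\lambda_c$, and it does not reach the rates
$\lambda\simeq37.7$ simulated in \cite{Odor}. The disassortative weights of
that work are not treated here.

I close with a conjecture, for which I have only a heuristic argument.
Suppose that regions of lifetime $\tau$ occur with frequency
$\tau^{-\alpha}$. A hub of degree $k$ is then adjacent to about
$k\tau^{-\alpha}$ of them, and they infect each other through the hub at a
rate of order $k^{-2\nu}$. They can cooperate when $\tau$ exceeds
$k^{2\nu}$, and the number of such regions is $k^{1-2\nu\alpha}$. Large hubs
should therefore become self-sustaining exactly when $\alpha<1/(2\nu)$. This
suggests that the GP extends up to $\lambda_c$ and ends there with the
exponent $\alpha=1/(2\nu)$. For $\nu=3/2$ this value is $1/3$, close to the
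slope $0.343(4)$ reported in \cite{Odor} near the apparent transition.

\end{document}
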